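\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\large\bfseries Existence and uniqueness of axion wormholes\\ on general moduli spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hrule\bigskip
\centerline{\bfseries Abstract}\medskip

Gravity coupled to one axion and one dilaton has regular spherically symmetric wormholes when $bc<2$, where $b$ is the dilaton coupling and $c^2=2(D-1)/(D-2)$. We extend this to any number of axions and any complete space of moduli. If the flux potential decays no faster than $e^{-b\,\cdot\,\mathrm{distance}}$ with $bc<2$, a regular wormhole exists for every asymptotic value of the moduli. If the moduli space is simply connected and non-positively curved, and the potential is log-convex, we solve the full boundary value problem. For given charges and given moduli at the two ends there is at most one wormhole, and it exists if and only if $b^2(c^2\pi^2+\delta^2)<4\pi^2$. Here $\delta$ is the distance between the trajectories of the two extremal instantons.

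We apply this to type II strings on a Calabi-Yau manifold, with all hypermultiplets included. For a complete special K\"ahler manifold, any two points in the basin of a BPS attractor are joined by a regular RR wormhole. Its action lies between $97.7\%$ and $100\%$ of that of a BPS instanton pair. For symmetric cubic models, a wormhole exists exactly when the quartic invariant of the charge is nonzero and the two attractor points are less than $\pi$ apart.

\bigskip\hrule\bigskip

\section{The action}

This paper generalises the regularity criterion of Bergshoeff, Collinucci, Gran, Roest and Vandoren \cite{BCGRV}. They showed that the axion-dilaton wormhole \cite{GS} is regular precisely for $bc<2$, where
\begin{equation}
c=\sqrt{\frac{2(D-1)}{D-2}}\,,\qquad D\geq3\,,
\end{equation}
and that the universal hypermultiplet provides an example.

Arkani-Hamed, Orgera and Polchinski \cite{AOP} reduced the general problem to finding a timelike geodesic of length $c\pi$ in the Euclidean scalar manifold. They solved it for products of axion-dilaton pairs, and noticed that in those models the wormhole has less action than two instantons. Geodesics in coset spaces were studied in \cite{coset}, and explicit families in symmetric hypermultiplet spaces were found in \cite{CG}. For homogeneous K\"ahler potentials, \cite{MRVV} constructed wormholes along a ray in the saxion cone and explored their deformations. Such solutions are used in recent work \cite{recent} on the imaginary distance bound \cite{IDB}.

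These constructions depend on integrability, on a truncation, or on deforming a known solution. We instead prescribe the charges and the moduli at both ends, and decide whether a wormhole exists without solving the field equations. To our knowledge no existence or uniqueness theorem of this generality has been given before.

We dualise the axions to $(D-1)$-form field strengths $F_a$ and set $16\pi G_N=1$. The Euclidean Lagrangian is
\begin{equation}\label{L}
\mathcal L_E=\sqrt g\,\Big[-R+\tfrac12G_{ij}(x)\,\partial x^i\!\cdot\!\partial x^j+\tfrac1{2(D-1)!}M^{ab}(x)\,F_a\!\cdot\!F_b\Big]\,.
\end{equation}
The remaining scalars $x^i$ take values in a connected Riemannian manifold $(X,G)$ with distance function $d$. The matrix $M^{ab}$ is smooth and positive definite. Throughout we consider $SO(D)$ symmetric configurations,
\begin{equation}
ds^2=d\rho^2+a(\rho)^2d\Omega^2_{D-1}\,,\qquad x=x(\rho)\,,\qquad F_a=q_a\,\mathrm{vol}(S^{D-1})\,,\qquad q\neq0\,.
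\end{equation}
The charges enter only through the flux potential
\begin{equation}
V(x)=M^{ab}(x)\,q_aq_b>0\,.
\end{equation}
The model of \cite{BCGRV} is $X=\mathbb R$ with $V=q^2e^{-b\phi}$.

Let a dot denote $d/d\tau$, where $d\tau=a^{1-D}d\rho$. The field equations are \cite{AOP,MRVV}
\begin{equation}\label{eom}
\nabla_\tau\dot x=\tfrac12\nabla V\,,\qquad
\Big(\frac{da}{d\rho}\Big)^2=1-\frac{E}{2(D-1)(D-2)\,a^{2D-4}}\,,\qquad E=V-|\dot x|^2\,,
\end{equation}
and $E$ is constant. For $E=0$ spacetime is flat, and the solution is an extremal instanton. There are two flat ends exactly when $E>0$. The neck radius then satisfies $a_0^{2D-4}=E/[2(D-1)(D-2)]$, and between the two ends
\begin{equation}\label{range}
\sqrt E\int d\tau=2\sqrt E\int_{a_0}^\infty\frac{da}{a^{D-1}\sqrt{1-(a_0/a)^{2D-4}}}=c\pi\,.
\end{equation}
By a \emph{wormhole} we always mean a regular one: $x$ stays in $X$ and has limits $x_-,x_+\in X$ at the two ends. The trace of the Einstein equations gives the action, and the Gibbons-Hawking term vanishes \cite{AOP}. Dropping an overall factor $\mathrm{Vol}(S^{D-1})$,
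\begin{equation}
S=\int V\,d\tau\,.
\end{equation}

The difficulty is that $E$ is unknown and is tied to the range of $\tau$ by \eqref{range}. We remove this condition by treating $\theta=\sqrt E\,\tau$ as an extra coordinate. On $X\times\mathbb R$ define
\begin{equation}\label{h}
\boxed{\;h=V(x)\,\big(G+d\theta^2\big)\,.\;}
\end{equation}
This is a Jacobi-Maupertuis metric. Parametrise a geodesic by $d\tau=(\text{element of $h$-length})/V$. Its equations become
\begin{equation}
\nabla_\tau\dot x=\tfrac12\nabla V\,,\qquad\ddot\theta=0\,,\qquad|\dot x|^2+\dot\theta^2=V\,,
\end{equation}
which is \eqref{eom} with $E=\dot\theta^2$. Therefore \emph{wormholes from $x_-$ to $x_+$ correspond one-to-one to geodesics of $h$ from $(x_-,0)$ to $(x_+,c\pi)$, and the action is the length.}

For $V=q^2e^{-b\phi}$ the metric $h$ is flat, with polar radius $2\sqrt V/b$ and polar angle $b\theta/2$. The wormhole is a straight line that subtends the angle $bc\pi/2$. Such a line misses the origin precisely when this angle is less than $\pi$, which is the condition $bc<2$.

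\section{Instanton solutions}

In this section and the next, $(X,G)$ is complete. The metric $h$ need not be, because $V$ can tend to zero at infinity. We first describe the extremal instantons, which measure this incompleteness, and then construct the wormholes.

\medskip\noindent$\bullet$ $E=0$: \textbf{Extremal instantons}\medskip

Call a path divergent if it eventually leaves every compact set. Let $W(x)$ be the infimum of the lengths, in the metric $VG$, of divergent paths starting at $x$. This function is positive. It is either infinite everywhere, or finite and 1-Lipschitz for $VG$. An equivalent definition is
\begin{equation}\label{W}
W(x)=\inf\int_0^\infty\sqrt{V(y(t))}\,dt\,,
\end{equation}
over all $y:[0,\infty)\to X$ that start at $x$ and are 1-Lipschitz for $G$.

To see the equivalence, note that a divergent path has infinite $G$-length, so its arclength parametrisation is allowed in \eqref{W}. Conversely, if the integral is finite then $y$ diverges. Otherwise it would spend infinite time in a compact set, where $V$ has a positive lower bound. Its $VG$-length is at most the integral.

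If $W$ is finite, the Arzel\`a-Ascoli theorem and Fatou's lemma show that \eqref{W} has a minimiser $\gamma$. It has unit speed and is a geodesic of $VG$, so it solves \eqref{eom} with $E=0$. Each of its tails is also minimising:
\begin{equation}\label{tail}
W(\gamma(t))=\int_t^\infty\sqrt{V(\gamma(t'))}\,dt'\,.
\end{equation}
We call $\gamma$ an \emph{instanton from $x$}. Its action is $W(x)$. This is the Hamilton-Jacobi description familiar from extremal black holes and instantons \cite{HJ}. We write $W_\pm=W(x_\pm)$.

\medskip\noindent$\bullet$ $E>0$: \textbf{Wormholes}\medskip

A minimising sequence of paths can fail to converge only by splitting into two instantons. As in critical variational problems \cite{ABN}, one strict inequality excludes this.

\begin{lemma}\label{lem}
Suppose some path from $(x_-,0)$ to $(x_+,c\pi)$ has $h$-length less than $W_-+W_+$. Then a shortest such path exists, so there is a wormhole with $S<W_-+W_+$. In particular, a wormhole always exists if $W=\infty$.
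\end{lemma}

\begin{proof}
An inextendible geodesic of finite length is divergent. Hence the exponential map of $VG$ at $x$ is defined on the ball of radius $W(x)$. By the Hopf-Rinow argument, closed $VG$-balls about $x$ of smaller radius are compact.

The paths of a minimising sequence have length at most $r_-+r_+$, for some fixed $r_\pm<W_\pm$. Their projections to $X$ lie in the union of the compact balls of radii $r_\pm$ about $x_\pm$. There $V$ has a positive lower bound, so $\theta$ is bounded as well. A subsequence converges to a shortest path, which is a smooth geodesic.
\end{proof}

\begin{theorem}\label{T1}
Let $X$ be complete. Suppose that for some $y_0\in X$, $C>0$ and $b\geq0$,
\begin{equation}\label{growth}
\boxed{\;V(y)\geq C\,e^{-b\,d(y,y_0)}\quad\text{for all }y\in X\,,\qquad bc<2\,.\;}
\end{equation}
Then for every $x\in X$ there is a wormhole with $x_-=x_+=x$ and $S<2W(x)$.
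\end{theorem}

No symmetry or curvature condition is imposed. The constant is optimal, since the single dilaton with $bc=2$ has no wormhole.

\begin{proof}
We may assume $W<\infty$ and, increasing $b$ slightly, $b>0$. Let $\gamma$ be an instanton from $x$ and put $\omega(t)=W(\gamma(t))$. By \eqref{tail} and \eqref{growth}, $\omega(t)\geq C'e^{-bt/2}$.

Fix $\lambda$ with $b/2<\lambda<1/c$. Then $e^{\lambda t}\omega(t)\to\infty$, so there are arbitrarily large $s$ at which this function equals its maximum over $[0,s]$. For such $s$,
\begin{equation}\label{record}
\omega(t)\leq\omega(s)\,e^{\lambda(s-t)}\,,\qquad0\leq t\leq s\,.
\end{equation}
Put $\psi_0=\lambda c\pi/2<\pi/2$, and take $s$ so large that $t_0=s+\lambda^{-1}\log\cos\psi_0\geq0$. Consider the following path. Run along $\gamma$ at $\theta=0$ until $t=t_0$. Then follow the arc $(\gamma(t),\theta)$ given by
\begin{equation}
t=s+\lambda^{-1}\log\cos\psi\,,\qquad\theta=\frac{c\pi}2+\frac\psi\lambda\,,\qquad-\psi_0\leq\psi\leq\psi_0\,.
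\end{equation}
Finally, return to $x$ along $\gamma$ at $\theta=c\pi$.

On the arc $\sqrt{dt^2+d\theta^2}=m(t)\,|dt|$, where $m=1/|\sin\psi|=(1-e^{2\lambda(t-s)})^{-1/2}$. The function $m$ is increasing and exceeds 1. Let $L$ be the length of the whole path, and let $f(t)=\omega(t)-\omega(s)$. Since $\sqrt V=-f'$ and $fm\to0$ as $t\to s$, integration by parts gives
\begin{align}
\tfrac12L-W(x)&=-\omega(t_0)-\int_{t_0}^sf'm\,dt\nonumber\\
&=-\omega(s)+f(t_0)\big(m(t_0)-1\big)+\int_{t_0}^sf\,m'\,dt\,.
\end{align}
In the last line $f$ appears only with positive coefficients. We therefore get an upper bound by replacing $\omega(t)$ with the right-hand side of \eqref{record}, which equals $\omega(s)/\cos\psi$. For that function the first line is elementary, and
\begin{equation}
\tfrac12L-W(x)\leq\omega(s)\Big(\tan\psi_0-\frac1{\cos\psi_0}\Big)<0\,.
\end{equation}
Lemma \ref{lem} completes the proof.
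\end{proof}

\section{Wormhole action and uniqueness}

We now make two further assumptions:
\begin{equation}\label{H}
\begin{gathered}
X\text{ is simply connected with non-positive sectional curvature,}\\
U=\log V\text{ is convex along the geodesics of }X\,.
\end{gathered}
\end{equation}
They hold for any number of dilatons with exponential couplings. They also hold when $X$ is a symmetric space of non-compact type, possibly with flat factors, and $V$ is the squared norm of a charge vector in a representation of its symmetry group. In both cases $V$ is a positive sum of exponentials along each geodesic \cite{KN}.

The role of the dilaton coupling is played by
\begin{equation}\label{b}
b=\inf_X|\nabla U|\,.
\end{equation}
Convexity gives
\begin{equation}\label{tangent}
U(y)\geq U(y_0)-|\nabla U(y_0)|\,d(y,y_0)\,.
\end{equation}
On the other hand, if $b>0$ then $U$ drops at a rate of at least $b$ along a unit-speed gradient line. So $b$ is the infimum of the exponents for which a lower bound $V\geq Ce^{-b\,d}$ holds. Using the gradient line in \eqref{W} also gives
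\begin{equation}\label{Wup}
W\leq\frac2b\sqrt V\qquad(b>0)\,.
\end{equation}

We show below that when $W$ is finite the instanton from each point is unique. Let $\delta(x_-,x_+)$ be the $G$-distance between the instantons from $x_-$ and $x_+$, regarded as subsets of $X$, and put
\begin{equation}
\alpha=\frac b2\sqrt{c^2\pi^2+\delta^2}\,.
\end{equation}

\begin{theorem}\label{T2}
Let $X$ be complete and assume \eqref{H}. For given $q$ and $x_\pm$ there is at most one wormhole, and it is the shortest path between its endpoints. If $W=\infty$, then $b=0$ and the wormhole always exists. If $W<\infty$, it exists if and only if
\begin{equation}\label{crit}
\boxed{\;b^2\big(c^2\pi^2+\delta^2\big)<4\pi^2\,,\;}
\end{equation}
that is, $\alpha<\pi$. Its action satisfies
\begin{equation}\label{cos}
\boxed{\;\sqrt{W_-^2+W_+^2-2W_-W_+\cos\alpha}\;\leq\;S\;<\;W_-+W_+\,.\;}
\end{equation}
\end{theorem}

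In particular, for $bc<2$ there is exactly one wormhole with $x_-=x_+=x$, for every $x$. For $bc\geq2$ there is none, whatever $x_\pm$ are. For the single dilaton $\delta=0$, and the lower bound in \eqref{cos} is an equality. The proof has five steps.

\paragraph{Uniqueness.} Let $\sigma$ be a function on a manifold with metric $g_0$ and sectional curvature $K_0$. For a $g_0$-orthonormal pair $e_1,e_2$, the sectional curvature $K$ of $e^{2\sigma}g_0$ is given by
\begin{equation}
e^{2\sigma}K=K_0-\sum_{i=1,2}\nabla^2\sigma(e_i,e_i)+\sum_{i=1,2}(e_i\sigma)^2-|\nabla\sigma|^2\,.
\end{equation}
So $K\leq0$ if $K_0\leq0$ and $\sigma$ is convex (see \cite{LS} for a general version).

Take a wormhole and any other path with the same endpoints, and choose $u_0$ below the minimum of $U$ on both. Let $F$ be smooth, convex, non-decreasing and bounded below, with $F(u)=u$ for $u\geq u_0$. The metric $e^{F(U)}(G+d\theta^2)$ is complete and non-positively curved, and it agrees with $h$ near both paths. By the Cartan-Hadamard theorem, the wormhole is the only geodesic between its endpoints in this metric, and it is minimising. Hence the other path is no shorter, and if it is also a wormhole the two coincide.

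The case $W=\infty$ now follows from \eqref{Wup} and Lemma \ref{lem}. From here on $W$ is finite.

\paragraph{Convexity of $w=\log W$.} Let $y_0(t)$ and $y_1(t)$ be unit-speed instantons. Let $y_\mu(t)$ be the point at fraction $\mu$ along the geodesic from $y_0(t)$ to $y_1(t)$. The distance between two geodesics is convex in non-positive curvature, so $y_\mu$ is 1-Lipschitz. Convexity of $U$ and H\"older's inequality give
\begin{equation}
W(y_\mu(0))\leq\int_0^\infty V(y_0)^{\frac{1-\mu}2}V(y_1)^{\frac\mu2}\,dt\leq W(y_0(0))^{1-\mu}\,W(y_1(0))^\mu\,.
\end{equation}
Thus $w$ is convex.

Near any point, $W(x)$ is the minimum of $\mathrm{dist}_{VG}(x,y)+W(y)$ over $y$ in a small surrounding sphere. These functions of $x$ have uniformly bounded Hessians near the centre, so $w$ is also locally semiconcave. A function that is both semiconvex and semiconcave has a locally Lipschitz gradient \cite{CS}.

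Since $W$ is 1-Lipschitz for $VG$, \eqref{tail} now shows that $|\nabla W|=\sqrt V$ and that instantons are gradient lines of $w$. In particular they are unique. Let $dx_\perp$ be the component of $dx$ orthogonal to $\nabla w$. The metric takes the polar form
\begin{equation}\label{polar}
h=dW^2+|\nabla w|^2\,W^2\,\big(|dx_\perp|^2+d\theta^2\big)\,.
\end{equation}

\paragraph{The instanton flow.} Let $\Phi_s$ be the flow of $-\nabla w$. It does not increase distances. Indeed, the derivative of $\frac12d(x,y)^2$ along the flow is
\begin{equation}
\langle\nabla w(x),\exp_x^{-1}y\rangle+\langle\nabla w(y),\exp_y^{-1}x\rangle\leq\big(w(y)-w(x)\big)+\big(w(x)-w(y)\big)=0\,.
\end{equation}
Applying this to two nearby points of one flow line shows that the speed $|\nabla w|$ does not increase. So $\Phi_s$ exists for all $s\geq0$ and traces out the whole instanton. Moreover,
\begin{equation}\label{slope}
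|\nabla w|\geq\frac b2\ \text{ everywhere}\,,\qquad|\nabla w|\to\frac b2\ \text{ along every instanton}\,.
\end{equation}
The inequality is \eqref{Wup}, since $|\nabla w|=\sqrt V/W$. If the limit is $\beta$, then $W(\gamma(t))\leq W(\gamma(0))e^{-\beta t}$. But \eqref{tangent} and \eqref{tail} give $W(\gamma(t))\geq C'e^{-b't/2}$ for every $b'>b$. Hence $\beta=b/2$. (For asymptotic slopes of convex gradient flows in general, see \cite{HS}.)

By definition $\delta(x,y)=\inf_{s,s'\geq0}d(\Phi_sx,\Phi_{s'}y)$. This is at most $d(x,y)$. It also obeys the triangle inequality. Given the pairs $(\Phi_{s_1}x,\Phi_{s_2}y)$ and $(\Phi_{s_3}y,\Phi_{s_4}z)$, apply $\Phi_{s_3}$ to the first and $\Phi_{s_2}$ to the second. The middle points then agree, and neither distance has grown.

For two nearby points of a smooth path $x(u)$, flowing one of them forward removes the displacement along $\nabla w$ to first order. So $\delta(x(u),x(u+\epsilon))\leq|x'_\perp|\,|\epsilon|+o(\epsilon)$. By the triangle inequality, every smooth path from $x_-$ to $x_+$ satisfies
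\begin{equation}\label{delta}
\int|dx_\perp|\geq\delta(x_-,x_+)\,.
\end{equation}

\paragraph{Necessity and the lower bound.} Along a wormhole define
\begin{equation}
\psi=\frac b2\int\sqrt{|dx_\perp|^2+d\theta^2}\,.
\end{equation}
By \eqref{delta} and Minkowski's inequality, the final value of $\psi$ is at least $\alpha$. By \eqref{polar} and \eqref{slope}, $S$ is at least the length of the plane curve $We^{i\psi}$, which avoids the origin.

Suppose $\psi$ reaches $\pi$, at a point where $W=r$. The part of the curve before this point is strictly longer than $W_-+r$, and the rest has length at least $W_+-r$. This gives $S>W_-+W_+$.

However, there are paths of length arbitrarily close to $W_-+W_+$, or less. Follow the two instantons to $\Phi_sx_\pm$, and join these points by a geodesic of $G+d\theta^2$. In that metric the joining segment has length at most $\sqrt{d(x_-,x_+)^2+c^2\pi^2}$. By convexity, $V$ on it is bounded by its values at the ends, where $V=|\nabla w|^2W^2\to0$ as $s\to\infty$. Since the wormhole is minimising, $S\leq W_-+W_+$.

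Hence $\psi$ stays below $\pi$, and so $\alpha<\pi$. The curve is at least as long as its chord, which gives the lower bound in \eqref{cos}.

\paragraph{Sufficiency.} Let $\alpha<\pi$, and choose $\eta>0$ so small that
\begin{equation}
\alpha'=\Big(\frac b2+\eta\Big)\sqrt{c^2\pi^2+(\delta+\eta)^2}<\pi\,.
\end{equation}
Join the two instantons by a segment $y(u)$, $0\leq u\leq1$, of constant speed at most $\delta+\eta$. By \eqref{slope} and Dini's theorem, there is an $s_0$ such that $|\nabla w|\leq b/2+\eta$ at $\Phi_sy(u)$ for all $u$ and all $s\geq s_0$. Let $r=\min_uW(\Phi_{s_0}y(u))$, and put
\begin{equation}\label{chord}
R(u)=\frac{r\cos(\alpha'/2)}{\cos\big(\alpha'(u-\frac12)\big)}\leq r\,.
\end{equation}
In polar coordinates $(R,\alpha'u)$ this is a chord of the circle of radius $r$.

Along the flow, $W$ decreases to zero with non-vanishing derivative. So the equation $W(\Phi_{s(u)}y(u))=R(u)$ defines a Lipschitz function $s(u)\geq s_0$. Consider the path
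\begin{equation}
x(u)=\Phi_{s(u)}y(u)\,,\qquad\theta=c\pi u\,.
\end{equation}
Varying $s$ moves the point along $\nabla w$, and $\Phi_s$ does not increase distances. Therefore $|x'_\perp|\leq\delta+\eta$ almost everywhere. By \eqref{polar} the length is at most
\begin{equation}
\int_0^1\sqrt{R'^2+\alpha'^2R^2}\,du=2r\sin(\alpha'/2)<2r\,.
\end{equation}
The endpoints lie on the two instantons at $W=r$. Adding the initial parts of the instantons, of lengths $W_\pm-r$, gives a path shorter than $W_-+W_+$. Lemma \ref{lem} yields the wormhole and the upper bound in \eqref{cos}. This proves Theorem \ref{T2}.\hfill$\square$

\medskip

As a first application take $X=\mathbb R^n$ and $V=\sum_aq_a^2e^{-\vec\beta_a\cdot\vec\phi}$, with arbitrary coupling vectors. Let $\vec\beta_*$ be the point closest to the origin in the convex hull of those $\vec\beta_a$ with $q_a\neq0$. The vector $-\nabla U$ always lies in this hull, so $b\geq|\vec\beta_*|$. The weighted arithmetic-geometric mean inequality gives $V\geq Ce^{-\vec\beta_*\cdot\vec\phi}$, so $b\leq|\vec\beta_*|$. Hence these charges support a wormhole if and only if
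\begin{equation}\label{hull}
\boxed{\;\mathrm{dist}\big(0,\ \mathrm{conv}\{\vec\beta_a:q_a\neq0\}\big)<\frac2c\,.\;}
\end{equation}
For mutually orthogonal vectors, $b^{-2}=\sum_a|\vec\beta_a|^{-2}$, and \eqref{hull} reduces to the condition of \cite{AOP}.

\section{Wormholes in string theory}

We now set $D=4$, so that $c=\sqrt3$, and consider type II strings on a Calabi-Yau threefold at tree level. The hypermultiplet sector is the c-map \cite{FS} of a special K\"ahler manifold $\mathcal M$, which we take to be simply connected. Its fields are the dilaton $\phi$, the moduli $z\in\mathcal M$, the RR axions and the NS axion.

We allow an arbitrary RR charge vector $q$ and set the fivebrane charge to zero. The NS axion enters the Lagrangian through the square of its covariant derivative. That derivative vanishes at zero fivebrane charge, so the term drops out of the other radial equations. Fixing all RR charges gives the equations \eqref{eom} on $X=\mathbb R\times\mathcal M$, with
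\begin{equation}\label{cmap}
G=d\phi^2+4K_{i\bar\jmath}\,dz^id\bar z^{\bar\jmath}\,,\qquad V=e^{-\phi}\,V_{BH}(z)\,,\qquad V_{BH}=|Z|^2+4\big|\nabla|Z|\big|^2\,.
\end{equation}
Here $Z(q,z)$ is the central charge and $V_{BH}$ is the black hole potential \cite{FGK}. Gradients and distances on $\mathcal M$ refer to $G$. When $\mathcal M$ is a point, this is the $b=1$ model of \cite{BCGRV}.

The BPS instanton action \cite{BPS} is
\begin{equation}\label{B}
B=2e^{-\phi/2}|Z|\,.
\end{equation}
It satisfies $B\leq2\sqrt V$, and $|\nabla B|=\sqrt V$ wherever $Z\neq0$. We write $B_\pm=B(x_\pm)$.

\medskip\noindent$\bullet$ \textbf{General special K\"ahler manifolds}

\begin{theorem}\label{T3}
\begin{enumerate}
\item[(a)] For any $\mathcal M$, complete or not, every RR wormhole satisfies
\begin{equation}
S^2\geq B_-^2+B_+^2-2B_-B_+\cos\frac{\sqrt3\,\pi}2\,.
\end{equation}
\item[(b)] Let $\mathcal M$ be complete. Suppose the gradient flows of $|Z|$ from $z_-$ and $z_+$ converge to the same attractor point $z_*$, with $Z(z_*)\neq0$. Then for any $\phi_\pm$ there is a wormhole from $(\phi_-,z_-)$ to $(\phi_+,z_+)$, and
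\begin{equation}\label{window}
\boxed{\;\sin\Big(\frac{\sqrt3\,\pi}4\Big)\,(B_-+B_+)\leq S<B_-+B_+\,,\qquad\sin\frac{\sqrt3\,\pi}4=0.9779\ldots\;}
\end{equation}
\item[(c)] Let $\mathcal M$ be complete and $V_{BH}\geq Ce^{-\kappa\,d(z,z_0)}$, with $0\leq\kappa<1/\sqrt3$. Then there is a wormhole with $x_-=x_+=x$ for every $x$, whether or not the charge is BPS.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By \eqref{B}, $dB^2+\frac14B^2d\theta^2\leq h$. So the map $(x,\theta)\mapsto Be^{i\theta/2}$ to the plane does not increase lengths. The claimed bound is the squared distance between the images of the endpoints.

(b) The gradient line of $B$ from $x_\pm$ has $\phi\to\infty$ and $z\to z_*$. It is divergent and has $VG$-length $B_\pm$. Conversely, a divergent path of finite $VG$-length has $\liminf V=0$, and hence $\liminf B=0$. Its length is therefore at least the initial value of $B$. Thus $W_\pm=B_\pm$.

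At the attractor point, $V_{BH}=|Z_*|^2$. Given $\eta>0$, choose a ball about $z_*$ of radius at most $\eta/2$ on which
\begin{equation}
V_{BH}\leq(1+\eta)^2|Z_*|^2\,,\qquad|Z|\geq(1-\eta)|Z_*|\,.
\end{equation}
With $R=2e^{-\phi/2}|Z_*|$, over this ball we have
\begin{equation}
h\leq(1+\eta)^2\Big[dR^2+\tfrac14R^2\big(|dz|^2+d\theta^2\big)\Big]\,.
\end{equation}
Stop both gradient lines at a common value $R=r$, small enough that both have entered the ball. This saves a length of at least $2(1-\eta)r$.

Join the two points as follows. Let $z$ move at constant speed along a path in the ball of length at most $\eta$. Let $\theta=\sqrt3\,\pi u$, and let $R$ follow \eqref{chord} with $\alpha'=\frac12\sqrt{3\pi^2+\eta^2}$. This costs at most $2(1+\eta)\,r\sin(\alpha'/2)$, which for small $\eta$ is less than the saving. Lemma \ref{lem} gives existence and the upper bound.

The lower bound follows from (a) and the identity
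\begin{equation}
B_-^2+B_+^2-2B_-B_+\cos2\psi=(B_-+B_+)^2\sin^2\psi+(B_--B_+)^2\cos^2\psi\,.
\end{equation}

(c) By the Cauchy-Schwarz inequality, \eqref{growth} holds with $b^2=1+\kappa^2<4/3$. Apply Theorem \ref{T1}.
\end{proof}

The lower bound in \eqref{window} is sharp. It is attained when $z$ is frozen at $z_*$ and $\phi_-=\phi_+$, which is the universal hypermultiplet solution.

A complete example that is not symmetric is type IIB on the bicubic in $\mathbb P^2\times\mathbb P^2$, with its classical prepotential. The K\"ahler potential is $-\log[t_1t_2(t_1+t_2)]$, where $t_i=\mathrm{Im}\,z^i>0$. The metric dominates that of a product of two hyperbolic planes, so it is complete.

\medskip\noindent$\bullet$ \textbf{Symmetric special K\"ahler manifolds}\medskip

Now let $\mathcal M$ be symmetric, with a cubic prepotential. This includes the large-volume limit of type IIB on any threefold with $h^{1,1}=1$. The potential $V_{BH}$ is a squared norm in the symplectic representation of the duality group, so \eqref{H} holds. Let $I_4(q)$ be the quartic invariant. We use two known facts.

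\begin{enumerate}
\item[(i)] If $I_4\neq0$, then $V_{BH}$ has critical points. For BPS charges they are isolated, while for other charges there can be flat directions \cite{attr}.
\item[(ii)] If $I_4=0$, the duality group maps $q$ to a vector supported on the charges $q_0,p^1,p^2,p^3$ of an STU submodel, with $q_0p^1p^2p^3=0$ \cite{orbits}. In the $st^2$ and $t^3$ models, two or three of the moduli and of the $p^i$ are identified.
\end{enumerate}

\begin{theorem}\label{T4}
If $I_4(q)=0$, there is no wormhole. If $I_4(q)\neq0$, the instantons from $x_\pm$ approach minima $z_*^\pm$ of $V_{BH}$, and a wormhole exists if and only if
\begin{equation}
\boxed{\;d(z_*^-,z_*^+)<\pi\,.\;}
\end{equation}
It is then unique. For BPS charges with $I_4\neq0$ there is exactly one wormhole for every pair $x_-,x_+$.
\end{theorem}

\begin{proof}
Let $I_4=0$. On the totally geodesic flat subspace $z^i=ie^{\varphi_i}$, with metric $\sum_id\varphi_i^2$, we have
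\begin{equation}
V_{BH}\propto q_0^2e^{-\varphi_1-\varphi_2-\varphi_3}+(p^1)^2e^{-\varphi_1+\varphi_2+\varphi_3}+(p^2)^2e^{\varphi_1-\varphi_2+\varphi_3}+(p^3)^2e^{\varphi_1+\varphi_2-\varphi_3}\,.
\end{equation}
The four exponents are the vertices of a regular tetrahedron, whose faces lie at distance $1/\sqrt3$ from the origin. By (ii), at least one vertex is absent. So the convex hull of the others is at distance at least $1/\sqrt3$, and $V_{BH}$ decays at least at this rate along the ray opposite to its closest point. By symmetry, this ray respects any identifications among the moduli.

Including the dilaton, $U$ falls at a rate of at least $\sqrt{1+1/3}$ along a geodesic ray of $X$. Then \eqref{tangent} gives $b\geq2/\sqrt3$. So $bc\geq2$, and Theorem \ref{T2} excludes wormholes.

Let $I_4\neq0$. By (i) and convexity, $V_{BH}$ attains a minimum $V_{\min}>0$. Since $|\nabla U|^2=1+|\nabla\log V_{BH}|^2$, we get $b=1$.

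A shift of $\phi$ only rescales $V$. Hence $W=e^{-\phi/2}\,\mathcal W(z)$, where $\log\mathcal W$ is convex and
\begin{equation}
V_{BH}=\tfrac14\mathcal W^2+|\nabla\mathcal W|^2\,.
\end{equation}
The function $2e^{-\phi/2}\sqrt{V_{\min}}$ is 1-Lipschitz for $VG$ and is at most $2\sqrt V$. As in the proof of Theorem \ref{T3}(b), this gives $\mathcal W\geq2\sqrt{V_{\min}}$. Equality holds at the minima of $V_{BH}$, as one sees by keeping $z$ constant. So $\mathcal W$ and $V_{BH}$ have the same set of minima.

The flow $\Phi_s$ splits into $d\phi/ds=\frac12$ and the gradient flow of $\log\mathcal W$. The latter never moves away from any minimum, so it stays in a compact set. It therefore accumulates at a critical point, which is a minimum, and hence converges to that minimum.

Distances do not increase under $\Phi_s$, so $\delta\geq d(z_*^-,z_*^+)$. Choosing flow times at which the two values of $\phi$ agree, and letting them tend to infinity, gives equality. With $b=1$ and $c^2=3$, condition \eqref{crit} reads $\delta<\pi$. For BPS charges the set of minima is convex and discrete, so it is a single point and $\delta=0$.
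\end{proof}

\noindent$\bullet$ \textbf{$N=1$ models}\medskip

Theorem \ref{T1} also applies to the models of \cite{MRVV}. There the saxions $s^i$ fill an open cone, and
\begin{equation}
G_{ij}=-\partial_i\partial_j\log P\,,\qquad V=G^{ij}q_iq_j\,,
\end{equation}
where $P$ is homogeneous of degree $k$. Assume that $G$ is complete, that $P$ extends continuously to the closed cone, and that $q\cdot s>0$ for all nonzero $s$ in the closed cone.

Homogeneity gives $G_{ij}s^is^j=|\nabla\log P|^2=k$. Therefore
\begin{equation}
V\geq\frac{(q\cdot s)^2}k\geq C\,P^{2/k}\geq C'e^{-2\,d(s,s_0)/\sqrt k}\,.
\end{equation}
For $k>3$ this is \eqref{growth}. A wormhole with equal moduli at its two ends then exists at every point of the cone, and not only near the ray on which the homogeneous solution lives.

\medskip

In all these examples, rescaling $q$ leaves the path in $X$ unchanged and multiplies $a_0^{D-2}$ by the same factor. In \eqref{cmap}, a constant shift of $\phi$ maps solutions to solutions. The wormholes can thus be made large, and the four-dimensional coupling small, along the whole solution.

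The results concern $SO(D)$ symmetric solutions of the two-derivative theory. We have not studied non-spherical perturbations or the contribution of these saddles to the path integral. The existence theorems also use completeness, which fails when $\mathcal M$ has conifold points or flop walls. For such manifolds the bound of Theorem \ref{T3}(a) still holds, but a shortest path could run into the singular locus, and existence throughout the attractor basin remains open.

\end{document}
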